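\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\dict}{\mathcal{D}}
\newcommand*{\tree}{\mathcal{T}}
\newcommand*{\num}{\mathsf{num}}
\newcommand*{\cost}{\mathsf{cost}}
\newcommand*{\nil}{\mathsf{nil}}

\title{Multiple Pattern Matching without Linear Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $d$ patterns whose trie has $m$ edges can be indexed so that all $occ$ occurrences of the patterns in a text $T$ are found in $O(|T|+occ)$ time. For an alphabet of size $\sigma\le m^\delta$, with a constant $\delta<1$, Kosolobov and Sivukhin achieved this time in $mH_k+1.443m+\varepsilon m+O(d\log\frac md)$ bits, where $H_k$ is the $k$th-order empirical entropy of the trie and $\varepsilon>0$ is a constant on which the time depends. We remove both linear terms. For any constants $\alpha,\gamma\in(0,1)$, our data structure works in $O(|T|+occ)$ deterministic time and takes $mH_k+O(d(\frac md)^\gamma+\frac{m\log\log m}{\log m})$ bits for all $0\le k\le\max\{0,\alpha\log_\sigma m-1\}$ at once. This is $mH_k+o(m)$ whenever $d=o(m)$. For every polynomial alphabet, the same bound holds with $\log\sigma$ in place of $H_k$. Since $m\log\sigma+(d-1)\log\frac md-O(1)$ bits are necessary, the worst-case space of optimal-time multiple pattern matching for $d=o(m)$ is exactly $m\log\sigma+o(m)$. In particular, the term $1.443m$, which was believed to be unavoidable in this regime, is not needed.
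\end{abstract}

\section{Introduction}

In multiple pattern matching, also called dictionary matching, one preprocesses a set of patterns in order to list their occurrences in texts given later. The Aho--Corasick automaton~\cite{AC} does this in optimal time, but it is much larger than the patterns. A series of works has compressed the automaton to the entropy of the patterns plus a few bits per state. On small alphabets and on compressible data, these few bits can outweigh the entropy itself. We show that they can be dropped, with no slowdown, as soon as the number of patterns is small compared with the number of states. We first recall what is known.

Let $d$ be the number of patterns, $m$ the number of edges in their trie, and $\sigma$ the alphabet size; all logarithms are binary. The classical automaton takes $O(m\log m)$ bits and reports the $occ$ occurrences in a text $T$ in $O(|T|+occ)$ time. Early compressed indexes, such as the sampled index of~\cite{HonOld}, were slower. Belazzougui~\cite{Bel} kept the optimal time in $m\log\sigma+3.443m+o(m)+O(d\log\frac md)$ bits. Here $2m$ bits go to the failure links, and $m\log e\approx1.443m$ bits are lost in the transitions. For $\sigma\le m^\delta$, with a constant $\delta<1$, Hon et al.~\cite{Hon} replaced $\log\sigma$ with a $k$th-order entropy of the trie. Kosolobov and Sivukhin~\cite{KS} refined the definition of this entropy $H_k$ and sampled the failure links. They obtained $mH_k+1.443m+\varepsilon m+O(d\log\frac md)$ bits and $O(|T|\varepsilon^{-1}\log\varepsilon^{-1}+occ)$ time, which is the best result we know of. Recently, Carfagna and Tosoni~\cite{CT} reanalyzed the transitions of~\cite{KS} in terms of a new trie entropy. Their bound is never larger, but it still gives about $2m$ bits for one random binary pattern, and it does not concern the failure links.

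Belazzougui~\cite{Bel} asked whether the term $3.443m$ can be removed without slowdown. Kosolobov and Sivukhin lowered it to $(1.443+\varepsilon)m$ and argued, by counting tries, that $1.443m$ is unlikely to be removable even for $d=o(m)$. We remove the whole term for all $d=o(m)$. For any constant $\gamma\in(0,1)$ and $\sigma\le m^\delta$, we obtain $O(|T|+occ)$ time in
\[
mH_k+O\Bigl(d\Bigl(\frac md\Bigr)^{\gamma}+\frac{m\log\log m}{\log m}\Bigr)
\]
bits, for a range of $k$ containing that of~\cite{KS} (Theorem~\ref{thm:main}). In particular, one data structure fits in $mH_k+\varepsilon m+O(d/\varepsilon)$ bits for every constant $\varepsilon>0$, and its time does not depend on $\varepsilon$. With $\log\sigma$ instead of $H_k$, the result extends to all $\sigma\le m^{O(1)}$ (Theorem~\ref{thm:opt}). It then matches a counting lower bound up to $o(m)$ bits when $d=o(m)$. The same lower bound shows that a linear term is necessary when $\Omega(m)\le d\le m/2$. For $d=\Theta(m)$, both the old bound and ours read $mH_k+O(m)$, and we claim no gain. We also make no claim on the construction time.

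Our plan is to cut the trie into few paths and to keep only their endpoints as states, so that every overhead is paid per path instead of per edge. This raises two difficulties. The algorithm must know, from the text alone, which substrings to try as transitions. It must also follow a transition whose label spans many machine words, while storing barely more than the entropy of the label. We borrow several ideas to overcome them. The numbering of states and the encoding of links by trees are Belazzougui's~\cite{Bel}. Cutting at hash-selected substrings comes from prefix-free parsing~\cite{PFP}, which was used in~\cite{Hong} to search an FM-index phrase by phrase. Treating periodic regions separately is standard for synchronizing sets~\cite{KK}. The sources of our hashing tools are named in Section~\ref{sec:compression}.

Section~\ref{sec:prelim} fixes the notation and lists the known results that we use. Section~\ref{sec:basic} runs the Aho--Corasick algorithm on a trie cut into paths, and Section~\ref{sec:compression} compresses the transitions along such paths. Section~\ref{sec:main} chooses the paths, proves the main theorem, and discusses optimality.

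\section{Preliminaries}
\label{sec:prelim}

We use the word RAM with $\Theta(\log m)$-bit words and assume that a text position fits in $O(1)$ words. The alphabet is $[0..\sigma)$, where $2\le\sigma\le m^{O(1)}$; the notation $[i..j)$ and $[i..j]$ refers to integer ranges. Strings are indexed from $0$, and $X[i..j)=X[i]\cdots X[j{-}1]$. An integer $p\ge1$ is a \emph{period} of $X$ if $X[i]=X[i{+}p]$ whenever both letters exist. We write $X\prec Y$ if the reverse of $X$ is lexicographically smaller than the reverse of $Y$. In this order, the strings ending with $X$ form a contiguous range that begins with $X$.

Let $\dict$ be a set of $d$ nonempty patterns and let $\tree$ be its trie, which has $m$ edges. We identify a vertex $v$ with the string that it spells, so $|v|$ is its depth. In data structures, $v$ is represented by its rank $\num(v)\in[0..m]$ in the order $\prec$. A vertex is \emph{marked} if it belongs to $\dict$, and \emph{plain} if it is unmarked and has exactly one child. All leaves are marked. Hence at most $2d$ vertices are not plain, and at most $3d$ edges leave them. Paths always go downward, from their \emph{top} to their \emph{bottom}. An occurrence is reported as its end position and the $\prec$-rank of the pattern in $\dict$. (As in~\cite{KS}, pattern lengths are not stored; see~\cite{Bel} for adding them.)

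We take the entropy of a trie from~\cite{KS}. The \emph{context} of a vertex $u$ is the length-$k$ suffix of $\$^ku$, where $\$$ is a new letter. Let $e_{\rho,c}$ count the edges with label $c$ that leave vertices with context $\rho$, and let $e_\rho=\sum_ce_{\rho,c}$. Then $mH_k=\sum_{\rho,c}e_{\rho,c}\log(e_\rho/e_{\rho,c})$, where zero counts contribute nothing. One has $\log\sigma\ge H_0\ge H_1\ge\cdots$ (see~\cite{KS}).

\begin{lemma}[see~\cite{RRR}]
\label{lem:rrr}
A set of $n$ integers from $[0..m^{O(1)})$, drawn from a range of size $u$, can be stored in $\log\binom un+O(n+\log m)$ bits with two $O(1)$-time queries: select, which returns the element of a given rank, and partial rank, which returns the rank of a given integer in the set, or $\nil$ if it is absent.
\end{lemma}

\begin{lemma}[see~\cite{NS}]
\label{lem:tree}
An ordered tree with $n$ vertices, named by their preorder numbers, can be stored in $O(n)$ bits so that parents are found in $O(1)$ time.
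\end{lemma}

For a binary string $y$, let $\hat y$ be the integer with binary expansion $1y$.

\begin{lemma}[see~\cite{HT}]
\label{lem:mph}
For every nonempty set $S$ of $O(m)$ binary strings of length $O(\log^2m)$, there is a function from binary strings to $[0..|S|)$ that is injective on $S$, takes $O(|S|+\log m)$ bits, and is evaluated on $y$ in $O(1+|y|/\log m)$ time.
\end{lemma}

This minimal perfect hash function is given in~\cite{HT} for keys of $O(\log m)$ bits. For longer keys, first reduce $\hat y$ modulo a prime of $O(\log m)$ bits that divides no difference of two keys. Such a prime exists, because the differences have $O(m^2\log^2m)$ prime divisors in total.

\begin{lemma}[see~\cite{FW}]
\label{lem:period}
If $X$ has shortest period $p\le K$, then every substring of $X$ of length at least $2K$ has shortest period $p$. Consequently, if two substrings of a string have periods at most $K$ and overlap in at least $2K$ letters, then they and their union have the same shortest period.
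\end{lemma}

Indeed, if the substring has shortest period $p'\le p$, then $\gcd(p,p')$ is also its period by the Fine--Wilf theorem. So $p'$ divides $p$, which makes $p'$ a period of $X$.

Throughout, $L$ is an integer with $2\le L=O(\log m)$, to be chosen in Section~\ref{sec:main}. We measure overheads by
\[
R(n)=n\log L+m/L^3 .
\]
Since $\log x\le x$, we have $\log\binom{m+1}n\le n\log\frac{e(m+1)}n\le n\log(eL^3)+\frac{m+1}{L^3}$. Thus Lemma~\ref{lem:rrr} stores any $n$ elements of $[0..m]$ in $O(R(n))$ bits. The bound $O(R(n))$ also absorbs every term $m^\beta\log^{O(1)}m$ with a constant $\beta<1$.

\section{Basic Algorithm}
\label{sec:basic}

A \emph{decomposition} of $\tree$ is a partition of its edges into paths of length at most $2L^2$, called \emph{pieces}, whose inner vertices are plain. Each piece has one of $O(1)$ \emph{types}, and pieces with the same top have the same type. The root and the bottoms of the pieces are the \emph{explicit} vertices. They are exactly the vertices that are inner to no piece, so all tops and all marked vertices are explicit.

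Pieces have various lengths, and we cannot try every length at every text position. The choice is delegated to a \emph{schedule}. This is an algorithm that scans $T$ in $O(|T|)$ total time and, having read $T[0..i)$, issues $O(1)$ \emph{requests} $(t,i',i)$, where $t$ is a type and $\max\{0,i-2L^2\}\le i'<i$. It must satisfy three conditions.
\begin{itemize}
\item[(S1)] If the bottom of a piece of type $t$ and length $j$ is a suffix of $T[0..i)$, then $(t,i-j,i)$ is issued.
\item[(S2)] No two requests have the same $t$ and the same $i'$.
\item[(S3)] When $(t,i',i)$ is issued, the following \emph{test} is available in $O(1)$ time. Given a top $u$ of a piece of type $t$ such that $u$ is a suffix of $T[0..i')$, it returns the bottom of the piece that leaves $u$ with label $T[i'..i)$, and fails if there is no such piece.
\end{itemize}

\begin{lemma}
\label{lem:basic}
Given a decomposition into $n$ pieces and a schedule for it, one can find all occurrences of the patterns in any text $T$ in $O(|T|+occ)$ time using $O(R(n))$ additional bits.
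\end{lemma}
\begin{proof}
We store the numbers of the $n+1$ explicit vertices by Lemma~\ref{lem:rrr}, which converts between $\num(v)$ and the rank of $v$ among them. Let $A$ be either the set of marked vertices or the set of tops of the pieces of one type. For each of these $O(1)$ sets, we keep a membership bit per explicit vertex and a tree on the explicit vertices and an extra root. In this tree, the parent of $v$ is the longest proper suffix of $v$ in $A$, or the extra root if there is none. A vertex outside $A$ is a leaf. The proper descendants of $u\in A$ are the other explicit vertices ending with $u$, and they immediately follow $u$ in the order $\prec$. Hence $\prec$ is a preorder of the tree, and Lemma~\ref{lem:tree} applies. So, for any explicit $v$, we can list the suffixes of $v$ that lie in $A$, longest first, in $O(1)$ time each. All this takes $O(R(n))$ bits.

Let $v_i$ be the longest explicit vertex that is a suffix of $T[0..i)$; thus $v_0$ is the root. The explicit suffixes of $T[0..i)$ are precisely those of $v_i$. We remember the last $O(L^2)$ vertices $v_i$ and do the following for $i=1,\ldots,|T|$.
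\begin{enumerate}
\item For each request $(t,i',i)$, test the suffixes of $v_{i'}$ that are tops of type $t$, longest first, and stop at the first success. The returned vertex is a candidate.
\item Let $v_i$ be the candidate with the largest number, or the root if there are no candidates.
\item Report all marked suffixes of $v_i$.
\end{enumerate}
All candidates are explicit suffixes of $T[0..i)$, so the one with the largest number is the longest. Suppose that the true $v_i$ is not the root. Then it is the bottom of a piece of some type $t$ and length $j$, whose top $u$ is a suffix of $v_{i-j}$. By (S1), the request $(t,i-j,i)$ is issued. Its first successful test is made at $u$ or at a longer vertex, so its candidate is at least as long as $v_i$ and therefore equals $v_i$. This proves correctness.

There are $O(|T|)$ requests, each with at most one successful test, and step~3 takes $O(|T|+occ)$ time in total. It remains to count failed tests. Suppose that the test of $u$ fails for $(t,i',i)$, and charge it to the position $x=i'-|u|$. We claim that $u$ is the longest explicit prefix of $T[x..|T|)$. Otherwise, some piece leaving $u$ has label $T[i'..i'{+}j)$ for some $j$. This piece has type $t$, so $(t,i',i'+j)$ is issued by (S1). By (S2), $i'+j=i$, and the test would have succeeded. Thus $x$ determines $u$, hence $t$ and $i'$, and hence the request. At most $|T|$ tests fail.
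\end{proof}

\section{Compression of Long Transitions}
\label{sec:compression}

To implement tests, we need partial rank queries on a set of path labels, where each label may occupy only its own entropy plus $O(\log L)$ bits. Since $L$ may grow arbitrarily slowly, we cannot afford a pointer per label, nor even the length of its code. What helps is that a query can compute the code length of the label that it is looking for.

\paragraph{Weighted dictionaries.}
The next lemma combines three known devices. Ranks are split into a monotone bucket and a stored local rank, as in~\cite{LeMon}. The precision of a filter depends on the key, as in~\cite{WBF}. The filter is made exact by one more bit for each key that passes it, in the spirit of~\cite{Carter,Chained}. The point of the combination is that the bits spent on local ranks can be deducted from the fingerprints.

\begin{lemma}
\label{lem:weighted}
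Let $U$ be a finite set of binary strings with an arbitrary linear order. Let every $y\in U$ have a bucket $a(y)\in[0..m]$ and an integer weight $0\le\lambda(y)=O(\log^2m)$ such that $a$ is nondecreasing, $|y|\le\lambda(y)+O(\log m)$, and the sum of $2^{-\lambda(y)}$ over any one bucket is at most~$1$. Then every $S\subseteq U$ of size $n\le m$ has an encoding in $\sum_{x\in S}\lambda(x)+O(R(n))$ bits that, given $y\in U$, $a(y)$, and $\lambda(y)$, returns the partial rank of $y$ in $S$ in $O(1+\lambda(y)/\log m)$ time.
\end{lemma}
\begin{proof}
Let $s_a$ be the number of elements of $S$ in bucket $a$. By Lemma~\ref{lem:rrr}, we store the buckets with $s_a>0$ and the ranks in $S$ of their first elements. This gives $s_a$ and $\sum_{a'<a}s_{a'}$ for every such bucket in $O(1)$ time. Queries to other buckets return $\nil$, so we delete those buckets from $U$. Define
\[
b(y)=\lceil\log s_{a(y)}\rceil,\qquad \kappa(y)=\max\{0,\lambda(y)-b(y)\}.
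\]
Summing bucket by bucket gives $\sum_{y\in U}2^{b(y)-\lambda(y)}\le\sum_a2s_a=2n$. Both $2^{-\kappa(y)}$ and $b(y)+\kappa(y)-\lambda(y)=\max\{0,b(y)-\lambda(y)\}$ are at most $2^{b(y)-\lambda(y)}$. Therefore,
\begin{equation}
\label{eq:kraft}
\sum_{y\in U}2^{-\kappa(y)}\le2n,\qquad
\sum_{x\in S}\bigl(b(x)+\kappa(x)\bigr)\le\sum_{x\in S}\lambda(x)+2n.
\end{equation}
Call the pair $(b(y),\kappa(y))$ the \emph{class} of $y$. There are $O(\log^3m)$ classes.

Next we define a $\kappa(y)$-bit fingerprint $f(y)$. Write $\hat y=\mathsf{hi}(y)2^{\kappa(y)}+\mathsf{lo}(y)$ with $0\le\mathsf{lo}(y)<2^{\kappa(y)}$. As $\kappa(y)\ge\lambda(y)-\lceil\log m\rceil$, the number $\mathsf{hi}(y)$ has $O(\log m)$ bits. There is a pairwise independent family on such numbers with uniform $\lceil\log m\rceil$-bit values, $O(\log m)$-bit descriptions, and $O(1)$ evaluation time~\cite{Dietz}. Let $G$ concatenate the values of $O(\log m)$ independent members of this family, enough to supply $\max_y\kappa(y)$ bits. Let $f(y)$ be the bitwise xor of $\mathsf{lo}(y)$ and the first $\kappa(y)$ bits of $G(\mathsf{hi}(y))$. It is computed in $O(1+\lambda(y)/\log m)$ time. Consider $x\ne y$ of the same class. If $\mathsf{hi}(x)=\mathsf{hi}(y)$, then $f(x)\ne f(y)$. Otherwise, $f(x)=f(y)$ with probability $2^{-\kappa(y)}$.

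For each class meeting $S$, we build the function of Lemma~\ref{lem:mph} on its elements in $S$, independently of $G$. The function addresses an array of equally long cells. The cell of $x$ holds $f(x)$ and the rank of $x$ among the elements of $S$ in its bucket, which takes $\kappa(x)+b(x)$ bits. We say that $y\in U$ \emph{passes} if its class meets $S$ and the cell addressed by $y$ holds the fingerprint $f(y)$. Every element of $S$ passes, and $y\notin S$ passes with probability at most $2^{-\kappa(y)}$. By~\eqref{eq:kraft}, we can fix $G$ so that at most $3n$ elements pass altogether. We apply Lemma~\ref{lem:mph} once more, to the set of all passing elements, and store for each of them a bit telling whether it is in $S$.

A query checks that $y$ passes and that its bit is set. If so, it adds the stored local rank to $\sum_{a'<a(y)}s_{a'}$. The cells are accounted for by~\eqref{eq:kraft}. The hash functions, the bits, and a directory of the classes take $O(n+\log^4m)$ bits.
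\end{proof}

\paragraph{Edge costs.}
Fix $k\ge0$ such that $\sigma^{k+1}\le m^\beta$ for a constant $\beta<1$. From now on, $\rho$ denotes a string of $k$ ordinary letters, packed into one base-$\sigma$ integer. For a string $X$ of length $k$ or $k+1$, let $N(X)$ count the vertices ending with $X$, and let $F(X)$ count the vertices $v\prec X$. The numbers of the former vertices are the integers in the real interval $I(X)=[F(X),F(X)+N(X))\subseteq[0,m+1)$. We will use the following evident properties.
\begin{itemize}
\item[(I1)] If $|X|=|X'|$ and $X\prec X'$, then $I(X)$ lies entirely to the left of $I(X')$.
\item[(I2)] For every letter $c$, we have $I(c\rho)\subseteq I(\rho)$ and $N(\rho c)\le N(\rho)$.
\item[(I3)] $I(\rho)$ has integer endpoints and contains $\num(u)$ for each vertex $u$ ending with $\rho$.
\end{itemize}
An edge is \emph{deep} if its top has depth at least $k$. The \emph{cost} of a deep edge whose bottom ends with $\rho c$ is $\log(N(\rho)/N(\rho c))\ge0$. The cost of a path of deep edges is the sum of their costs.

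\begin{lemma}
\label{lem:cost}
The total cost of all deep edges is at most $mH_k+d\log e$.
\end{lemma}
\begin{proof}
We have $e_{\rho,c}=N(\rho c)$. Hence, summing over $\rho$ with $e_\rho>0$, the total cost equals
\[
\sum_{\rho,c}e_{\rho,c}\log\frac{e_\rho}{e_{\rho,c}}+\sum_\rho e_\rho\log\frac{N(\rho)}{e_\rho}\le mH_k+\sum_\rho\bigl(N(\rho)-e_\rho\bigr)\log e .
\]
The difference $N(\rho)-e_\rho$ is at most the number of leaves ending with $\rho$.
\end{proof}

We keep \emph{shared tables} of $F$, $N$, and the costs $\log(N(\rho)/N(\rho c))$ rounded up to multiples of $1/L$. By (I1) and (I2), $\sum_cN(c\rho)\le N(\rho)$. So, by Kraft's inequality, for each $\rho$ the letters $c$ with $N(c\rho)>0$ have a prefix code with lengths $\lceil\log(N(\rho)/N(c\rho))\rceil$. We tabulate these codes too. The tables take $O(m^\beta\log m)$ bits.

\paragraph{Transitions.}
The buckets for Lemma~\ref{lem:weighted} come from a form of arithmetic coding that respects the order $\prec$. Roughly, the bucket of a label is the number that the $k$th-order statistics predict for the bottom of the path.

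\begin{lemma}
\label{lem:trans}
Let $\mathcal P$ be a set of $n$ paths of deep edges, all of the same length $j\in[1..L]$, with total cost $C$. Apart from the shared tables, $\mathcal P$ has an encoding in $C+O(R(n))$ bits with the following property. Given $\rho$ and a string $W$ of length $j$, after $O(j)$ preprocessing time we can, for any vertex $u$ ending with $\rho$, find in $O(1)$ time the bottom of the path of $\mathcal P$ with top $u$ and label $W$, or detect that there is none.
\end{lemma}
\begin{proof}
The \emph{window} of a path is the length-$(k+j)$ suffix of its bottom. Sort $\mathcal P$ by windows in the order $\prec$, and break ties by the numbers of the tops. This is also the $\prec$-order of the bottoms. We store the numbers of the bottoms by Lemma~\ref{lem:rrr}, so it suffices to find the rank of the requested path in $\mathcal P$. We use Lemma~\ref{lem:weighted} twice: first for the window $\rho W$, and then for the top.

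\emph{Intervals.} A string $V$ with $|V|\ge k$ is \emph{admissible} if $N(X)>0$ for all its substrings $X$ of length $k$ or $k+1$. Every window is admissible. For an admissible $X=\rho c$, let $\psi_X$ be the increasing affine map of $I(\rho)$ onto $I(X)$. Its slope $N(\rho c)/N(\rho)$ is at most $1$. For admissible strings, define an interval $J$ and an integer $a$ by
\[
J(\rho)=I(\rho),\quad a(\rho)=F(\rho),\qquad J(Vc)=\psi_X(J(V)),\quad a(Vc)=\lfloor\psi_X(a(V))\rfloor,
\]
where $X$ is the length-$(k+1)$ suffix of $Vc$. By induction, (I2) and (I3) imply that $J(V)$ and $a(V)$ lie in $I(\rho')$ for the length-$k$ suffix $\rho'$ of $V$. So the definition makes sense and $a(V)\in[0..m]$.

If $V\prec V'$ are admissible and equally long, then $J(V)$ lies to the left of $J(V')$ and $a(V)\le a(V')$. This follows from (I1) if $|V|=k$ or the last $k+1$ letters of $V$ and $V'$ differ. Otherwise, the last step applies the same increasing map to both strings, and we use induction. Moreover, each rounding loses less than $1$ and no slope exceeds $1$, so $0\le\min J(V)-a(V)\le|V|-k$.

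Let $U$ consist of the admissible strings of length $k+j$, and let $\mu(V)$ be the length of $J(V)$. For $V\in U$, put $\rho_i=V[i..i{+}k)$ and $X_i=V[i..i{+}k{+}1)$, and define $\cost(V)=\sum_{i<j}\log(N(\rho_i)/N(X_i))$. This is the cost of any path with window $V$, and
\begin{equation}
\label{eq:mu}
\mu(V)=N(\rho_0)\,2^{-\cost(V)},\qquad\sum_{V\in U}\mu(V)\le m+1 .
\end{equation}

\emph{Finding the window.} The intervals $J(V)$ with $V\in U$ and $a(V)=a$ are disjoint and begin in $[a,a+j]$. Hence $\min\{1,\mu(V)\}$ sums to at most $j+1$ over them. Let $\tilde c(V)$ be the sum defining $\cost(V)$ with the rounded terms; it exceeds $\cost(V)$ by at most $j/L\le1$. Put
\[
\lambda(V)=\max\bigl\{0,\lceil\tilde c(V)\rceil-\lfloor\log N(\rho_0)\rfloor\bigr\}+\lceil\log(j+1)\rceil .
\]
By~\eqref{eq:mu}, $2^{-\lambda(V)}\le\min\{1,\mu(V)\}/(j+1)$, so the sum over any bucket is at most $1$. Also,
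\begin{equation}
\label{eq:lambda}
\log\frac1{\mu(V)}\le\lambda(V)\le\max\Bigl\{0,\log\frac1{\mu(V)}\Bigr\}+O(\log L)=O(j\log m).
\end{equation}
We turn $V$ into a binary string by writing $\rho_j$ in $\lceil\log m\rceil$ bits and then, for $i=j-1,\ldots,0$, the codeword of $V[i]$ in the prefix code of $\rho_{i+1}$. This map is injective on $U$. The codewords have total length at most
\[
j+\sum_{i<j}\log\frac{N(\rho_{i+1})}{N(X_i)}=j+\log\frac{N(\rho_j)}{\mu(V)}\le\lambda(V)+O(\log m).
\]
Thus Lemma~\ref{lem:weighted} applies to $U$, ordered by $\prec$, and to the set $S$ of all windows. For $V=\rho W$, we check admissibility and compute $a(V)$, $\lambda(V)$, the binary string, and the partial rank of $V$ in $O(j)$ time. If $V\notin S$, no requested path exists. Otherwise, let $n_V$ be the number of paths with window $V$, and let $o_V$ be the number of paths with smaller windows. We store the set of all $o_V$ by Lemma~\ref{lem:rrr} and obtain $o_V$ and $n_V$ by select. This completes the preprocessing.

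\emph{Finding the top.} The second universe consists of the pairs $(V,z)$, where $V\in S$ begins with $\rho_0$ and $z\in[0..N(\rho_0))$. They are ordered by $V$ and then by $z$, and each is written as two $O(\log m)$-bit numbers $o_V$ and $z$. The path with window $V$ and top $u$ corresponds to the pair $(V,\num(u)-F(\rho_0))$, and this correspondence preserves the order of $\mathcal P$. Give $(V,z)$ the bucket $o_V+\lfloor zn_V/N(\rho_0)\rfloor\in[o_V..o_V{+}n_V)$. Buckets are nondecreasing, and each bucket of $V$ has at most $\lceil N(\rho_0)/n_V\rceil$ pairs. So the weight $\lceil\log\lceil N(\rho_0)/n_V\rceil\rceil$ satisfies Lemma~\ref{lem:weighted}, which yields the rank of the path, or $\nil$, in $O(1)$ time. Since $n_V\le N(\rho_0)$, the weight is at most $\log(N(\rho_0)/n_V)+2$.

\emph{Space.} By~\eqref{eq:mu} and~\eqref{eq:lambda}, the weights of $V\in S$ and of its $n_V$ paths add up to at most
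\[
n_V\cost(V)+O(n_V\log L)+\Bigl[\max\Bigl\{0,\log\frac1{\mu(V)}\Bigr\}+n_V\log\frac{\mu(V)}{n_V}\Bigr].
\]
If $\mu(V)<1$, the bracket equals $(n_V-1)\log\mu(V)-n_V\log n_V\le0$. Otherwise, $\log x\le x$ bounds it by $3n_V\log L+\mu(V)/L^3$. Summing over $V\in S$ and using~\eqref{eq:mu}, we obtain $C+O(R(n))$.
\end{proof}

\section{Main Data Structure}
\label{sec:main}

It remains to find a decomposition that has few pieces and admits a schedule. Let $L=g^r$, where $r\ge1$ is an integer constant and $g\ge2$ is an integer; hidden constants may depend on $r$. We use $r$ \emph{scales} $\ell\in\{g,g^2,\ldots,g^r\}$. Fix one of them and put $K=g\ell\le L^2$. The scale provides two kinds of pieces: blocks, which are delimited by hashing, and squares, which serve the periodic regions where hashing does not help.

\paragraph{Blocks.}
Take a prime $Q$ with $\max\{\sigma,4Km^2\}<Q\le m^{O(1)}$. For a string $X$ of length $4K$, let $\varphi(X)=\sum_iX[i]\xi^{4K-1-i}\bmod Q$ be its Karp--Rabin fingerprint~\cite{KR}. Two distinct strings collide for fewer than $4K$ values of $\xi$. Hence we can fix $\xi$ so that $\varphi$ is injective on the at most $m$ length-$4K$ suffixes of vertices. Let $\eta$ be a polynomial of degree less than $2r$ modulo $Q$, to be chosen later. A string $X$ of length $4K$ is an \emph{anchor} if $\eta(\varphi(X))<\lceil Q/\ell\rceil$.

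A position $z\in[0..|Y|]$ is a \emph{cut} of a string $Y$ if there is $z^*\le z$ such that $Y[0..z^*)$ ends with an anchor, and $\ell$ divides $z-z^*$ for the largest such $z^*$. Whether $z$ is a cut depends only on $Y[0..z)$. From the first cut on, any $\ell$ consecutive positions contain a cut. A \emph{block} is a path of deep edges from $u$ to $v$ such that $|u|$ and $|v|$ are consecutive cuts of $v$. Its length is at most $\ell$.

\paragraph{Squares.}
A \emph{square} is a path of some length $q$ whose bottom has a suffix of length $3K+q$ with shortest period $p\le K$, where $q=p\lceil K/p\rceil$. Thus $K\le q<2K$, and the label of a square repeats the last $q$ letters of its top.

\begin{lemma}
\label{lem:schedule}
Suppose that the pieces of type $t$ are $n$ blocks of one scale, with total cost $C$. Then their requests can be scheduled in accordance with \textup{(S1)--(S3)} using $C+O(n\log L+m/L)$ bits. If they are $n$ squares of one scale, then $O(n\log L+m/L)$ bits suffice.
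\end{lemma}
\begin{proof}
We remember the last $O(L^2)$ letters of $T$ together with their packed length-$k$ contexts. Pieces of different lengths are stored separately. There are at most $2L^2$ lengths, so the overheads $R(\cdot)$ add up to $O(n\log L+m/L)$.

For blocks, we maintain the fingerprint of the last $4K$ letters and so detect the cuts of $T$ in $O(1)$ time per letter. We issue $(t,i',i)$ for every two consecutive cuts $i'<i$, which gives (S2). Let a block go from $u$ to $v$, and let $v=T[x..i)$. Since $|u|$ is a cut, $u$ contains an anchor. Hence, for $z\in[|u|..|v|]$, the last anchor occurrence in $T[0..x{+}z)$ lies within $T[x..x{+}z)$. So $z$ is a cut of $v$ if and only if $x+z$ is a cut of $T$, and (S1) follows. For (S3), we store the blocks of each length by Lemma~\ref{lem:trans} and preprocess $\rho=T[i'{-}k..i')$ and $W=T[i'..i)$. Every tested top has depth at least $k$ and therefore ends with $\rho$; if $i'<k$, no tests arise. The requested ranges are disjoint, so preprocessing takes $O(|T|)$ time in total.

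For squares, at each position $i_0\ge2K$ divisible by $K$, we compute the shortest period $p$ of $T[i_0{-}2K..i_0)$ in $O(K)$ time~\cite{KMP}. If $p\le K$, we put $q=p\lceil K/p\rceil$ and start a process. It stays alive at position $i$ as long as $i<i_0+q+K$ and $T[i_0{-}2K..i)$ has period $p$, which takes one comparison per letter to check. While alive, it issues $(t,i-q,i)$ at each $i\ge i_0+q$. At most three processes are alive at once, so the total time is $O(|T|)$. The requests of one process have distinct left ends in $[i_0..i_0{+}K)$, which gives (S2).

Let the bottom of a square of length $q$ be a suffix of $T[0..i)$, and put $i_0=K\lfloor(i-q)/K\rfloor\ge3K$. Then $T[i_0{-}2K..i)$ lies within the last $3K+q$ letters of that bottom. By Lemma~\ref{lem:period}, the process started at $i_0$ finds the same $p$ and $q$ as in the definition of the square. It is alive at $i$, so (S1) holds.

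Finally, whenever $(t,i-q,i)$ is issued, we have $T[i{-}2q..i{-}q)=T[i{-}q..i)$. So the test of $u$ must succeed exactly when $u$ is the top of a piece of type $t$ and length $q$. The map that appends to a string a copy of its last $q$ letters preserves $\prec$ on strings of length at least $q$. Thus the tops and the bottoms of these pieces are ordered in the same way. We store both sets by Lemma~\ref{lem:rrr}. A test is a partial rank query on the tops followed by a select query on the bottoms.
\end{proof}

A \emph{chain} is a path of deep edges whose vertices, except possibly the bottom, are plain. Our main lemma says that one scale covers the chains almost entirely, leaving about $K$ edges in each.

\begin{lemma}
\label{lem:cover}
For any $s$ edge-disjoint chains of total length $M$ and any scale $\ell$, one can choose $\eta$ and partition the edges of the chains into $O(M/\ell)$ blocks and squares of scale $\ell$, at most $3s$ chains of total length $O(sK)$, and $O(m/L)$ single edges.
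\end{lemma}
\begin{proof}
Choose $\eta$ uniformly at random. For distinct length-$4K$ suffixes of vertices, the events of being an anchor are $2r$-wise independent and have the same probability $\pi\in[1/\ell,2/\ell]$.

Consider a chain with bottom $Y$. Let $h$ be the least integer in $[4K..|Y|]$ such that $Y[h{-}3K..h)$ has no period at most $K$; if there is none, put $h=|Y|+1$. If $h>4K$, then repeated use of Lemma~\ref{lem:period} shows that $Y[K..h{-}1)$ has a shortest period $p\le K$. By the same lemma, every subpath of length $p\lceil K/p\rceil$ between depths $4K$ and $h-1$ is a square. So the part of the chain between these depths can be tiled by consecutive squares, leaving fewer than $2K$ edges.

Now suppose that $|Y|\ge h+K$. We claim that the $K$ strings $Y[z{-}4K..z)$, for $z\in[h..h{+}K)$, are distinct. If those ending at $z<z'$ were equal, then $Y[z{-}4K..z')$ would have the period $z'-z<K$. But this string contains $Y[h{-}3K..h)$, which contradicts the choice of $h$.

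Let $Z$ count the anchors among these $K$ strings, and call the chain \emph{unlucky} if $Z=0$. The mean of $Z$ is $\nu=K\pi\ge g$. Expand $\mathbb E(Z-\nu)^{2r}$ into expectations of products of $2r$ centered indicators. A term vanishes if some indicator occurs in it only once. For each $b\le r$, there are $O(K^b)$ remaining terms with $b$ distinct indicators, and each has absolute value at most $\pi^b$. Hence $\mathbb E(Z-\nu)^{2r}=O(\nu^r)$, and
\[
\Pr[Z=0]\le\mathbb E(Z-\nu)^{2r}/\nu^{2r}=O(g^{-r})=O(1/L).
\]
If $Z>0$, then $Y$ has a cut before position $h+K$. So the part of the chain below depth $h+K$ can be tiled by consecutive blocks, leaving at most $2\ell$ edges.

We split the unlucky chains into single edges. In every other chain, including those with $|Y|<h+K$, we take the squares and blocks just described. They form at most two subpaths, so at most three chains remain. These contain at most $4K$ edges above depth $4K$, at most $K+1$ edges between depths $h-1$ and $h+K$, and at most $2K+2\ell$ edges left by the two tilings. This is $O(K)$ edges in all.

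There are at most $M/K$ squares and at most $M/\ell$ blocks of length $\ell$. The bottom of any shorter block ends with an anchor, so the expected number of shorter blocks is at most $2M/\ell$. The expected total length of the unlucky chains is $O(m/L)$. By Markov's inequality, for some $\eta$ both quantities are at most three times their expectations.
\end{proof}

We now apply the scales one after another, from the largest to the smallest.

\begin{theorem}
\label{thm:main}
Fix constants $\alpha,\gamma,\delta\in(0,1)$. Let $\dict$ be a set of $d$ patterns over $[0..\sigma)$ whose trie has $m$ edges, where $\sigma\le m^\delta$. There is a data structure that reports all $occ$ occurrences of the patterns in any text $T$ in $O(|T|+occ)$ deterministic time and takes
\[
mH_k+O\Bigl(d\Bigl(\frac md\Bigr)^{\gamma}+\frac{m\log\log m}{\log m}\Bigr)
\]
bits, including working space, for all integers $0\le k\le\max\{0,\alpha\log_\sigma m-1\}$ simultaneously. In particular, it takes $mH_k+o(m)$ bits if $d=o(m)$.
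\end{theorem}
\begin{proof}
Since $H_k$ does not increase with $k$, it suffices to treat the largest allowed $k$. Then $\sigma^{k+1}\le m^\beta$ for $\beta=\max\{\alpha,\delta\}$. Choose a constant $r$ with $2/(r+2)<\gamma$, and put
\[
g=\max\bigl\{2,\bigl\lfloor\min\{(m/d)^{1/(r+2)},(\log m)^{1/r}\}\bigr\rfloor\bigr\},\qquad L=g^r .
\]
Then $L=\Theta(\min\{(m/d)^{r/(r+2)},\log m\})$ and $dg^2=O(m/L)$.

\emph{The decomposition.} Every edge that is not deep, or whose top is not plain, becomes a piece by itself. There are $O(\sigma^k+d)=O(m/L)$ such edges. The other edges form at most $2d$ maximal chains, because these have distinct bottoms that are not plain. We apply Lemma~\ref{lem:cover} to these chains with $\ell=g^r$, then to the remaining chains with $\ell=g^{r-1}$, and so on down to $\ell=g$. As $r$ is constant, there are always $O(d)$ chains. The first round creates $O(m/L)$ blocks and squares. A later round with scale $\ell$ follows a round with scale $g\ell$, so it receives $O(dg^2\ell)$ edges and creates $O(dg^2)$ blocks and squares. After the last round, $O(dg^2)$ edges remain in chains. Each of them becomes a piece, as do the $O(m/L)$ single edges of each round. Altogether, there are $O(m/L+dg^2)=O(m/L)$ pieces.

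The blocks of each scale form one type, and so do the squares of each scale. The other pieces are single edges, and they form two more types: deep and not deep. A vertex with several children is not plain, so all pieces leaving it have the same one of the last two types. Thus we have a decomposition.

\emph{The schedule.} Blocks and squares are handled by Lemma~\ref{lem:schedule}. For both types $t$ of single edges, we issue $(t,i-1,i)$ at every position $i\ge1$, so (S1) and (S2) are immediate. Deep single edges are tested by Lemma~\ref{lem:trans} with $j=1$. For the $O(\sigma^k)$ other edges, we store the pairs (number of the top, label) by Lemma~\ref{lem:rrr}, together with an array of the bottoms. This takes $O(m^\beta\log m)$ bits. Lemma~\ref{lem:basic} now gives $O(|T|+occ)$ time. All hash functions were fixed in advance, so the algorithm is deterministic and correct on every text.

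\emph{The space.} The pieces are edge-disjoint, so the cost of each deep edge is paid at most once. By Lemma~\ref{lem:cost}, the costs sum to at most $mH_k+O(d)$. Everything else, including the shared tables and the buffers of $O(L^2)$ words, takes $O(\frac mL\log L)$ bits. By the choice of $L$ and $r$,
\[
\frac mL\log L=O\Bigl(d\Bigl(\frac md\Bigr)^{2/(r+2)}\log\frac{2m}d+\frac{m\log\log m}{\log m}\Bigr)=O\Bigl(d\Bigl(\frac md\Bigr)^{\gamma}+\frac{m\log\log m}{\log m}\Bigr).
\]
Finally, $d(m/d)^\gamma=m(d/m)^{1-\gamma}$ is $o(m)$ when $d=o(m)$.
\end{proof}

To compare with~\cite{KS}, take $\gamma=\frac12$. For any $c,\varepsilon>0$, we have $c\sqrt{md}\le\frac\varepsilon2m+\frac{c^2}{2\varepsilon}d$. So, for every constant $\varepsilon>0$ and all large $m$, the space is at most $mH_k+\varepsilon m+O(d/\varepsilon)$, while the data structure and its running time do not depend on $\varepsilon$.

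We turn to optimality. Any solution determines $\dict$: a nonempty string $X$ is a pattern exactly when more patterns are suffixes of $X$ than of $X[1..|X|)$, and queries reveal both counts. Consider the dictionaries consisting of a string of length $m$ and $d-1$ of its nonempty proper prefixes. There are $\sigma^m\binom{m-1}{d-1}$ of them, each with $d$ patterns and $m$ trie edges. Therefore, regardless of the query time, some dictionary needs at least
\begin{equation}
\label{eq:lower}
m\log\sigma+\log\binom{m-1}{d-1}-O(1)\ge m\log\sigma+(d-1)\log\frac md-O(1)
\end{equation}
bits.

\begin{theorem}
\label{thm:opt}
Fix a constant $\gamma\in(0,1)$. For any set of $d$ patterns over $[0..\sigma)$ whose trie has $m$ edges, where $\sigma\le m^{O(1)}$, there is a data structure with $O(|T|+occ)$ deterministic query time that takes $m\log\sigma+O(d(\frac md)^\gamma+\frac{m\log\log m}{\log m})$ bits. For $d=o(m)$, this space is worst-case optimal up to an additive $o(m)$.
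\end{theorem}
\begin{proof}
We repeat the proof of Theorem~\ref{thm:main} with $k=0$, so that all edges are deep. The condition $\sigma\le m^\delta$ was then needed only to fit the shared tables, and we replace the tables by formulas. The empty context keeps the interval $[0,m+1)$. For a letter $c$, we redefine $F(c)=c(m+1)/\sigma$ and $N(c)=(m+1)/\sigma$. Properties (I1)--(I3), on which Lemma~\ref{lem:trans} relies, still hold. Now $\psi_c(x)=(c(m+1)+x)/\sigma$, every edge costs $\log\sigma$, and the prefix code writes each letter in $\lceil\log\sigma\rceil$ bits. All of this is evaluated in $O(1)$ time from $O(1)$ stored words. The total cost is $m\log\sigma$, which gives the upper bound. Optimality follows from~\eqref{eq:lower}.
\end{proof}

The optimality argument of~\cite{KS} uses the lower bound $\log\binom{\sigma(m+1)}m-O(\log(\sigma m))$, which is at least $m\log\sigma+m-O(\log m)$. That bound counts all tries with $m$ edges and is valid when the number of patterns is unrestricted. Theorem~\ref{thm:opt} shows that it does not carry over to $d=o(m)$, where the trie has only $o(m)$ leaves. On the binary alphabet, for example, $m+o(m)$ bits suffice instead of about $2m$. Whether the term $d(\frac md)^\gamma$ can be lowered to the $O(d\log\frac md)$ suggested by~\eqref{eq:lower}, with the same query time, remains open.

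\begin{thebibliography}{99}
\bibitem{AC} A.~V. Aho and M.~J. Corasick. Efficient string matching: an aid to bibliographic search. \emph{Commun. ACM}, 18(6):333--340, 1975.
\bibitem{Bel} D.~Belazzougui. Succinct dictionary matching with no slowdown. In \emph{CPM}, pages 88--100, 2010. arXiv:1001.2860.
\bibitem{PFP} C.~Boucher, T.~Gagie, A.~Kuhnle, B.~Langmead, G.~Manzini, and T.~Mun. Prefix-free parsing for building big BWTs. \emph{Algorithms Mol. Biol.}, 14, 2019.
\bibitem{WBF} J.~Bruck, J.~Gao, and A.~Jiang. Weighted Bloom filter. In \emph{ISIT}, 2006.
\bibitem{CT} L.~Carfagna and C.~Tosoni. New entropy measures for tries with applications to the XBWT. arXiv:2512.11618, 2025.
\bibitem{Carter} L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky, and M.~Wegman. Exact and approximate membership testers. In \emph{STOC}, 1978.
\bibitem{Dietz} M.~Dietzfelbinger. Universal hashing and $k$-wise independent random variables via integer arithmetic without primes. In \emph{STACS}, 1996.
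\bibitem{LeMon} P.~Ferragina, H.-P. Lehmann, P.~Sanders, and G.~Vinciguerra. Learned monotone minimal perfect hashing. In \emph{ESA}, 2023. arXiv:2304.11012.
\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.
\bibitem{HT} T.~Hagerup and T.~Tholey. Efficient minimal perfect hashing in nearly minimal space. In \emph{STACS}, 2001.
\bibitem{Hon} W.-K. Hon, T.-H. Ku, R.~Shah, S.~V. Thankachan, and J.~S. Vitter. Faster compressed dictionary matching. \emph{Theoret. Comput. Sci.}, 475:113--119, 2013.
\bibitem{HonOld} W.-K. Hon, T.-W. Lam, R.~Shah, S.-L. Tam, and J.~S. Vitter. Compressed index for dictionary matching. In \emph{DCC}, pages 23--32, 2008.
\bibitem{Hong} A.~Hong, M.~Oliva, D.~K\"oppl, H.~Bannai, C.~Boucher, and T.~Gagie. Acceleration of FM-index queries through prefix-free parsing. arXiv:2305.05893, 2023.
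\bibitem{KR} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2):249--260, 1987.
\bibitem{KK} D.~Kempa and T.~Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, 2019.
\bibitem{KMP} D.~E. Knuth, J.~H. Morris, and V.~R. Pratt. Fast pattern matching in strings. \emph{SIAM J. Comput.}, 6(2):323--350, 1977.
\bibitem{KS} D.~Kosolobov and N.~Sivukhin. Compressed multiple pattern matching. In \emph{CPM}, 2019. arXiv:1811.01248.
\bibitem{Chained} H.~Li, L.~Wang, Q.~Chen, J.~Ji, Y.~Wu, Y.~Zhao, T.~Yang, and A.~Akella. ChainedFilter: combining membership filters by chain rule. arXiv:2308.13632, 2023.
\bibitem{NS} G.~Navarro and K.~Sadakane. Fully functional static and dynamic succinct trees. \emph{ACM Trans. Algorithms}, 10(3), 2014.
\bibitem{RRR} R.~Raman, V.~Raman, and S.~R. Satti. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. \emph{ACM Trans. Algorithms}, 3(4), 2007.
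\end{thebibliography}

\end{document}
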